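\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newcommand{\eproof}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbf R}
\newcommand{\1}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Optimal semi-classical dispersive estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Let $P(h)$ be a short-range perturbation of $-h^2\Delta$ with $C^1$ coefficients whose weighted resolvent is $O(\mu(h))$. We bound its spectrally localized wave and Schr\"odinger groups from $L^1$ to $L^\infty$ by $Ch^{-n}(\mu(h)/t)^d$, where $d$ is the free decay exponent. The bound is attained by non-trapping operators. It improves a theorem of Cardoso, Cuevas and Vodev and removes their smallness assumption. For $n\ge3$ we also prove their estimates under the weaker decay that they predicted. Finally, we obtain high-frequency wave estimates without loss of derivatives for $C^1$ magnetic potentials when $n=3$, and for bounded potentials when $n=4,5$.

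\section{Introduction and statement of results}

Let $P_0(h)=-h^2\Delta$ on $L^2(\R^n)$, $n\ge2$, $0<h\le h_0\le1$. We write the wave and Schr\"odinger groups as $e^{it\Phi(P_0(h))}$, where
$$\Phi(\lambda)=\sqrt\lambda,\ \ d=\tfrac{n-1}2\quad\mbox{(wave)},\qquad\Phi(\lambda)=\lambda,\ \ d=\tfrac n2\quad\mbox{(Schr\"odinger)}.$$
For $\varphi\in C_0^\infty((0,\infty))$, $\sigma\ge0$ and $t>0$, stationary phase gives
\begin{equation}\label{free}
\big\|\jb x^{-\sigma}e^{it\Phi(P_0(h))}\varphi(P_0(h))\jb x^{-\sigma}\big\|_{L^1\to L^\infty}\le Ch^{-n-\sigma}t^{-d-\sigma}.
\end{equation}
We study how much of (\ref{free}) survives for
$$P(h)=\sum_{i,j}\cD_ia_{ij}\cD_j+\sum_j(b_j\cD_j+\cD_jb_j)+V,\qquad\cD_j=-ih\partial_{x_j},\quad V=V^0+hV^1.$$
The coefficients are real and may depend on $h$, and $a_{ij}=a_{ji}$. We assume that, uniformly in $h$,
\begin{gather}
(a_{ij})\ge c_0>0,\label{ell}\\
\sum_{|\alpha|\le1}\big(|\partial^\alpha(a_{ij}-\delta_{ij})|+|\partial^\alpha b_j|+|\partial^\alpha V^0|\big)+|V^1|\le C\jb x^{-\delta}.\label{dec}
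\end{gather}
We also fix a bounded open interval $I$ with $\overline I\subset(0,\infty)$. For every $s>1/2$ we assume that the following limits exist, are continuous in $\lambda\in I$, and satisfy
\begin{equation}\label{res}
\big\|\jb x^{-s}(P(h)-\lambda\pm i0)^{-1}\jb x^{-s}\big\|_{L^2\to L^2}\le C_s\mu(h),\qquad\mbox{where }\mu(h)\ge h^{-1}.
\end{equation}
Smooth non-trapping operators have $\mu(h)=h^{-1}$ (see \cite{VZ}). The size of the perturbation is measured by a number $\nu\in\{0,1,2\}$ such that $|a_{ij}-\delta_{ij}|+|b_j|+|V|\le Ch^\nu\jb x^{-\delta}$. The value $\nu=0$ is always allowed. For $\varphi\in C_0^\infty(I)$ put
\begin{align*}
N_1&=h^{n+\sigma}\sup_{t>0}t^{d+\sigma}\big\|\jb x^{-\sigma}e^{it\Phi(P(h))}\varphi(P(h))\jb x^{-\sigma-s}\big\|_{L^2\to L^\infty},\\
N_2&=h^{n+\sigma}\sup_{t>0}t^{d+\sigma}\big\|\jb x^{-\sigma}e^{it\Phi(P(h))}\varphi(P(h))\jb x^{-\sigma}\big\|_{L^1\to L^\infty}.
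\end{align*}
These are the quantities $A_j$ (wave) and $B_j$ (Schr\"odinger) of Cardoso, Cuevas and Vodev \cite{CCV1}. The hypotheses of that paper imply ours. In addition it requires $\delta>d+\frac32+\sigma$, $s>d+\frac12$ and, when $n\ge4$, that $\sup|a_{ij}-\delta_{ij}|$ be small. Its main theorem states that
\begin{equation}\label{old}
\begin{split}
N_1&\le C_\varepsilon h^{\nu+\sigma+\frac{n-1}2}\mu^{d+1+\sigma+\varepsilon}+C,\\
N_2&\le C_\varepsilon h^{2\nu+\sigma-\frac32}\mu^{d+1+\sigma+\varepsilon}+Ch^{\nu-\frac{n+1}2}+C.
\end{split}
\end{equation}
Our main result is the following.

\begin{Theorem}\label{T1}
Assume (\ref{ell})--(\ref{res}) with $\delta>\max\{2,d+1+\sigma\}$, and let $s>d$. Then, for both groups,
\begin{equation}\label{new}
N_1\le Ch^{\frac n2+\sigma}\mu(h)^{d+\sigma},\qquad N_2\le Ch^\sigma\mu(h)^{d+\sigma}.
\end{equation}
\end{Theorem}

Both bounds are smaller than (\ref{old}) when $\nu\le1$. For $\nu=0$ the gain in $N_2$ is a factor $h^{3/2}\mu^{-1-\varepsilon}\le h^{5/2}$, and no further gain is possible in general.

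\begin{Theorem}\label{T2}
For each $n\ge2$ and each of the two groups there is a smooth, compactly supported, non-trapping perturbation $P(h)$ with the following property. It satisfies (\ref{res}) near $\lambda=1$ with $\mu(h)=h^{-1}$, and if $\varphi(1)\ne0$, both inequalities in (\ref{new}) can be reversed, up to constants, for small $h$.
\end{Theorem}

The exponent of $\mu$ is also the natural one. Suppose $d+\sigma>1$ and $N_2\le h^\sigma\Lambda^{d+\sigma}$. Integrating $\min\{1,h^{-n}(\Lambda/t)^{d+\sigma}\}$ in $t$ bounds $\varphi(P)(\Phi(P)-\lambda\pm i0)^{-1}$, between weights $\jb x^{-s}$ with $s>\frac n2+\sigma$, by $Ch^{-n/(d+\sigma)}\Lambda$. Thus (\ref{new}) returns the resolvent bound up to a fixed power of $h$.

It was predicted in \cite{CCV1} that (\ref{old}) should hold for $\delta>\frac{n+1}2$. The next theorem confirms this for $n\ge3$ and $\sigma=0$, for every $\nu$ and with smaller powers of $\mu$.

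\begin{Theorem}\label{T3}
Assume (\ref{ell})--(\ref{res}) with $\delta>\max\{2,\frac{n+1}2+\sigma\}$, and let $s>\frac{n+1}2$. Then, for both groups,
$$N_1\le Ch^{\nu+\sigma+\frac{n-1}2}\mu^{\frac{n+1}2+\sigma}+C,\qquad N_2\le Ch^{2\nu+\sigma-\frac32}\mu^{\frac{n+1}2+\sigma}+Ch^{\nu-\frac{n+1}2}+C.$$
\end{Theorem}

For the wave group with $n\ge3$ we therefore have the optimal bound under the predicted decay. For the Schr\"odinger group we do not know whether (\ref{new}) holds when $\frac{n+1}2+\sigma<\delta\le\frac{n+2}2+\sigma$. The case $n=2$, $\delta\le2$ is not treated.

We apply these results to $P(h)=h^2G$, where
$$G=-\sum\partial_ia_{ij}\partial_j+i\sum(b_j\partial_j+\partial_jb_j)+V.$$
Here the coefficients are independent of $h$ and satisfy (\ref{ell}), and (\ref{dec}) with $V^0=0$, $V^1=V$. Suppose that for some $k\ge0$, all $s>1/2$ and large $\lambda$,
\begin{equation}\label{resG}
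\|\jb x^{-s}(G-\lambda^2\pm i0)^{-1}\jb x^{-s}\|_{L^2\to L^2}\le C\lambda^{-1+k}.
\end{equation}
Then (\ref{res}) holds with $\mu=h^{-1-k}$. If $n\ge3$ and $a_{ij}=\delta_{ij}$, then (\ref{resG}) is true with $k=0$ by \cite[Proposition 4.3]{EGS}.

\begin{Theorem}\label{T4}
Let $\varphi\in C_0^\infty((0,\infty))$ and let $h$ be small.

(i) For $\delta$ as in Theorem \ref{T1} we have
\begin{align}
\|\jb x^{-\sigma}e^{it\sqrt G}\varphi(h^2G)\jb x^{-\sigma}\|_{L^1\to L^\infty}&\le Ch^{-\frac{n+1}2-p}|t|^{-\frac{n-1}2-\sigma},\label{Gw}\\
\|\jb x^{-\sigma}e^{itG}\varphi(h^2G)\jb x^{-\sigma}\|_{L^1\to L^\infty}&\le Ch^{\sigma-q}|t|^{-\frac n2-\sigma},\nonumber
\end{align}
with $p=\frac{n-1}2+k(\frac{n-1}2+\sigma)$ and $q=\frac n2+k(\frac n2+\sigma)$.

(ii) If $n\ge3$, $\delta>\frac{n+1}2$, $\sigma=0$ and $a_{ij}=\delta_{ij}$, then (\ref{Gw}) holds for every $p>\frac{n-3}2$.

(iii) If moreover $b=0$, then (\ref{Gw}) holds with $p=\max\{0,\frac{n-5}2\}$.
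\end{Theorem}

Summing over dyadic $h$ gives high-frequency estimates with a loss of $p$ or $q$ derivatives, up to the usual $\varepsilon$. For non-trapping metrics, the losses $\frac{n+4}2$ and $\frac{n+5}2$ of \cite{CCV1} become $\frac{n-1}2$ and $\frac n2$. The first is optimal, because the wave example in Theorem \ref{T2} is a metric. The Schr\"odinger example is a potential $V^0$, so we do not claim that $q$ is optimal for metrics. For smooth non-trapping asymptotically conic metrics, Jia and Zhang \cite{JZ} obtain bounds in which conjugate points reduce the rate of decay in time. Our bounds keep the free rate.

For magnetic potentials, the loss in the wave estimate is $\frac n2$ in \cite{CCV1}, and $1$ in \cite{CCV2} when $n=3$. It was conjectured in \cite{CCV2} that there is no loss for $n=3$ and $b\in C_0^1$. Part (ii) proves this. Beceanu and Kwon \cite{BK} obtained three-dimensional decay estimates for magnetic potentials with four derivatives. For bounded potentials and $n\ge4$, Vodev \cite{V1,V2} proved estimates with loss $\frac{n-3}2$. Goldberg and Visan \cite{GV} showed that the lossless Schr\"odinger estimate can fail for $V\in C^\alpha_0$, $\alpha<\frac{n-3}2$. Cardoso and Vodev \cite{CV} removed the loss for the wave group when $V\in C^{(n-3)/2}$ and $4\le n\le7$. By (iii), no regularity is needed for this when $n=4,5$.

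As in \cite{CCV1,V1,V2}, we derive pointwise bounds from weighted $L^2$ estimates. Duhamel's formula costs a factor $h^{-1}$ at each use. We mostly replace it by commutators with cut-offs to tubes around free trajectories, which involve only one derivative of the coefficients. The key step, Theorem \ref{dom}, says that the perturbed group is dominated by the free one in weighted $L^2$ norms. Its proof uses Kato smoothing \cite{K}, a minimal velocity argument in the spirit of \cite{JMP,HSS}, and the Davis--Kahan inequality \cite{DK}. The norms $L^2_xL^1_t$ in Section 5 are reversed Strichartz norms of the kind used in \cite{BG}. The free estimates are collected in the appendix.

\section{Study of the functions of $P(h)$}

From now on $z$ is the space variable, $\xi=-ih\nabla$, and $\|\cdot\|$ is the $L^2$ norm or the operator norm. We write $\1_R$ for the indicator function of $\{|z|\le R\}$ and set
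$$M=h\mu(h)\ge1.$$
The exponent $N$ is arbitrarily large. Implicit constants are independent of $h$ and of all times, radii and points. We assume $\delta>2$, take $\varphi$ real, and fix a real $\psi\in C_0^\infty(I)$ equal to $1$ near $\operatorname{supp}\varphi$.

Call an operator $B$ \emph{local} if $\|\1_KB\1_{K'}\|\le C_N\jb{\operatorname{dist}(K,K')/h}^{-N}$ for all cubes $K,K'$ of side $h$. By Schur's test, local operators are bounded and form a $*$-algebra. This algebra is preserved by conjugation with $\jb{z/R}^s$, $R\ge1$, and by $B\mapsto h^{-1}[\phi,B]$ when $|\nabla\phi|\le1$. We write $B=\cO(\omega)$ if $\omega^{-1}B$ is local.

\begin{lemma}\label{calc}
Let $\beta\in C_0^\infty(\R)$ and $a\in C_0^\infty(\R^n)$. Then $\beta(P)$ is local, and
\begin{gather}
|\beta(P)(z,z')|\lesssim h^{-n}\jb{(z-z')/h}^{-N},\label{ker}\\
\beta(P)-\beta(P_0)=\cO(h^\nu\jb z^{-\delta}),\qquad[a(\xi),\beta(P)]=\cO(h\jb z^{-\delta}).\label{diff}
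\end{gather}
\end{lemma}

{\it Proof.} Write $P=\sum_{|\alpha|,|\alpha'|\le1}\cD^\alpha c_{\alpha\alpha'}\cD^{\alpha'}$. For bounded $\zeta$, (\ref{ell}) gives $\|\cD^\alpha(P-\zeta)^{-1}\cD^{\alpha'}\|\lesssim|{\rm Im}\,\zeta|^{-1}$. This bound survives conjugation by $e^{c|{\rm Im}\,\zeta|\phi/h}$ if $|\nabla\phi|\le1$ and $c$ is small (the Combes--Thomas argument). So these operators are local, with constants polynomial in $|{\rm Im}\,\zeta|^{-1}$. The Helffer--Sj\"ostrand formula and the resolvent identity now give the locality of $\beta(P)$ and (\ref{diff}). For the commutator we use $[a(\xi),c_{\alpha\alpha'}]=\cO(h\jb z^{-\delta})$. For the $C^1$ coefficients this is read off from the kernel of $a(\xi)$, and $hV^1$ already has this size.

After completing the square and dilating by $h$, $P$ is a uniformly elliptic magnetic operator with bounded real coefficients. The diamagnetic inequality and Aronson's bound (see \cite{O}) give $|e^{-P}(z,z')|\lesssim h^{-n}e^{-c|z-z'|^2/h^2}$. Then (\ref{ker}) follows from $\beta(P)=e^{-P}(e^{2P}\beta(P))e^{-P}$.
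\eproof

Choose a real $F\in C_0^\infty((0,\infty))$ equal to $\pm\Phi$ near $\overline I$, and set
$$H=F(P),\qquad H_0=F(P_0),\qquad\cV=H-H_0,\qquad v(\xi)=\nabla_\xi F(|\xi|^2),$$
$$U(S)=e^{-iSH/h}\varphi(P),\qquad U_1(S)=e^{-iSH/h}\psi(P),\qquad U_0(S)=e^{-iSH_0/h}.$$
With the minus sign, $U(ht)=e^{it\Phi(P)}\varphi(P)$. Everything below holds for both signs, so we may pass to adjoints. Estimates proved for $U$ also apply to $U_1$.

By (\ref{res}) and Kato's theorem \cite{K},
\begin{equation}\label{kato}
\int_\R\|\jb z^{-s}U(S)f\|^2dS\lesssim M\|f\|^2,\qquad s>1/2.
\end{equation}
We also have finite speed of propagation: there is $C_1$ such that
\begin{equation}\label{speed}
\|\1_Ye^{-iSH/h}\1_{Y'}\|+\|\1_YU_0(S)\1_{Y'}\|\lesssim(h/r)^N\quad\mbox{if }r=\operatorname{dist}(Y,Y')\ge C_1|S|.
\end{equation}
Indeed, $e^{-iSH/h}-1$ is a superposition of the operators $\cos(\tau\sqrt{P+C}/h)$, which propagate with bounded speed. By non-stationary phase, the density of this superposition is $O(h^{-1}(h/|\tau|)^N)$ for $|\tau|\ge C|S|$.

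Fix $\chi\in C_0^\infty(\{|z|<1\})$ with $0\le\chi\le1$ and $\chi=1$ on $\{|z|\le\frac12\}$. For $y\in\R^n$ and $\rho>0$ put
$$J(S)=U_0(S)(z-y)U_0(-S)=z-y-Sv(\xi),\qquad Q(S)=\chi(J(S)/\rho).$$
Let $\theta_R=1-\chi(z/2R)$, so that $\theta_R=0$ for $|z|\le R$ and $\theta_R=1$ for $|z|\ge2R$. Put
$$\cV_R=\theta_{R/4}\cV\theta_{R/4},\qquad H_R=H_0+\cV_R,\qquad\cK=\tfrac ih(H_R\theta_R-\theta_RH).$$
If $(\partial_S+\frac ihH)u=0$, then
\begin{equation}\label{eq}
(\partial_S+\tfrac ihH_R)\theta_Ru=\cK u,\qquad(\partial_S+\tfrac ihH_R)Q\theta_Ru=Q\cK u+\tfrac ih[\cV_R,Q]\theta_Ru.
\end{equation}

\begin{lemma}\label{tube}
Let $R\ge1$ and $\omega=\jb{z/R}^{-1}$. Then $\cK=\cO(R^{-1}\omega^N)$, $\|\cK(1-\1_{3R})\|\lesssim R^{-N}$, and
\begin{equation}\label{com}
\|\omega^{-s_2}[\cV_R,Q(S)]\omega^{-s_1}\|\lesssim h\jb S\rho^{-1}R^{-\delta}
\end{equation}
holds with $s_1=s_2=0$. If $h|S|\lesssim\rho$, then $Q(S)$ is bounded on every $\omega^sL^2$, and (\ref{com}) holds whenever $s_1+s_2\le\delta$. If $\jb S\lesssim\rho$, then $Q(S)$ is local and $[\cV_R,Q(S)]=\cO(hR^{-\delta})$.
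\end{lemma}

{\it Proof.} We have $\cK=\frac ih[H,\theta_R]-\frac ih(1-\theta_{R/4})\cV\theta_R$, so the claims on $\cK$ follow from locality. By (\ref{diff}), $\cV_R=\cO(R^{-\delta}\omega^\delta)$ and $[\cV_R,J(S)]=\cO(h\jb SR^{-\delta}\omega^\delta)$. Write $Q$ as a Fourier integral of the unitary operators $E_\zeta=e^{i\zeta\cdot J/\rho}$, and use
$$[\cV_R,E_\zeta]=\frac i\rho\int_0^1E_{(1-\tau)\zeta}[\cV_R,\zeta\cdot J]E_{\tau\zeta}\,d\tau.$$
This gives the unweighted bound. Next, $E_\zeta=e^{i\zeta\cdot(z-y)/\rho}a_\zeta(\xi)$, where
$$a_\zeta=e^{-iS(H_0(\xi+h\zeta/\rho)-H_0(\xi))/h},\qquad|\partial^\alpha a_\zeta|\lesssim\jb{S\zeta/\rho}^{|\alpha|}.$$
If $h|S|\lesssim\rho$, it follows that $E_\zeta$ is bounded on $\omega^sL^2$. If $\jb S\lesssim\rho$, it is local. In both cases the constants are polynomial in $\zeta$, and the remaining claims follow.
\eproof

\section{Propagation estimates on weighted $L^2$ spaces}

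\begin{Theorem}\label{dom}
Let $0<s<\delta-1$. For all $R\ge M$, $S\in\R$ and $f\in L^2$,
$$\|\jb{z/R}^{-s}U(S)f\|\lesssim\|\jb{z/R}^{-s}U_0(S)f\|.$$
\end{Theorem}

We deduce this from the following proposition.

\begin{prop}\label{key}
Let $1<m<\delta-1$. There is $c>0$ such that, for all $S\neq0$ and $\rho>0$,
\begin{gather}
\|\1_{c|S|}U(S)\1_{c|S|}\|\lesssim(M/|S|)^m,\label{minv}\\
\|(1-\1_\rho)U_0(-S)U(S)\1_{c\rho}\|\lesssim(M/\rho)^m.\label{wop}
\end{gather}
\end{prop}

{\it Proof of Theorem \ref{dom}.} Take $m>s$ and let $\Omega=U(S)U_0(-S)$. Let $\pi_j$ be the indicator function of $\{\jb{z/R}\in[2^j,2^{j+1})\}$. The adjoint of (\ref{wop}) gives $\|\pi_j\Omega\pi_l\|\lesssim2^{-lm}$ for $l\ge j+C$, and the other blocks are bounded. Hence $2^{(l-j)s}\|\pi_j\Omega\pi_l\|$ decays geometrically in $|j-l|$. So $\jb{z/R}^{-s}\Omega\jb{z/R}^s$ is bounded.
\eproof

{\it Proof of Proposition \ref{key}. Step 1: a conjugate operator.} Let $\psi_2\in C_0^\infty$ equal $1$ on $I$ and be supported where $F=\pm\Phi$. Set
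$$X(\xi)=\psi_2(|\xi|^2)\,v/|v|^2,\qquad\cA=\tfrac12(z\cdot X+X\cdot z).$$
The operator $\cA$ generates the flow of $X$, so it is essentially self-adjoint on the Schwartz space. Also $\cA=\cO(\jb z)$. By (\ref{diff}), for $\beta\in C_0^\infty(\R)$,
\begin{equation}\label{mourre}
\tfrac ih[\beta(P),\cA]=\dot\beta(P)+\cO(\jb z^{1-\delta}),\qquad\dot\beta=\psi_2\beta'/F'.
\end{equation}
In particular $\dot F=1$ on $I$. We claim that, for some $C_2$,
\begin{equation}\label{sep}
\|\1_{\{|\cA|\ge C_2r\}}\1_r\|\lesssim r^{-N},\qquad r\ge1.
\end{equation}
The operator $\cA'=r^{-1}\1_{3r}\cA\1_{3r}$ is local and self-adjoint, and its norm is at most some $C_0$. Commuting $N$ times with $(|z|-r)_+$ gives
$$\|(1-\1_{2r})e^{i\tau\cA'}\1_r\|\lesssim(\jb\tau/r)^N.$$
Moreover $\|(\cA/r-\cA')\1_{2r}\|\lesssim r^{-N}$ and $\|\cA\1_{3r}\|\lesssim r$. Duhamel's formula yields $\|(e^{i\tau\cA/r}-e^{i\tau\cA'})\1_r\|\lesssim\jb\tau^{N+1}r^{-N}$. If $\beta\in C_0^\infty$ equals $1$ on $[-C_0,C_0]$, Fourier inversion gives $\beta(\cA/r)\1_r=\1_r+O(r^{-N})$. This proves (\ref{sep}).

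\smallskip
{\it Step 2: proof of (\ref{minv}).} Let $T\ge M$ and $0<\gamma\le1/4$. Put
$$\Pi_-=\1_{\{\cA\le\gamma T\}},\qquad\Pi_+=\1_{\{\cA\ge-\gamma T\}},\qquad n_\gamma(T)=\|\Pi_-U(T)\Pi_+\|.$$
Let $n'$ be the supremum of $n_{2\gamma}(S)$ over $S\in[T/2,T]$ and over the three cut-offs $\varphi,\psi,\dot\varphi$.

Let $\|f\|=1$ and $S_1\in[T/2,T]$. Split $U(S_1)\Pi_+f$ according to the sign of $\cA-\gamma T$. The lower part has norm at most $n'$. By (\ref{sep}), the upper part is $O(T^{-N})$ on $\{|z|\le\gamma T/C_2\}$. Propagate both parts by $U_1$ for a time $\epsilon T$, with $\epsilon$ small. Use (\ref{kato}) for the lower part and (\ref{speed}) for the upper part. Covering $[T/2,T]$ by such intervals, we get, for $s=m-\frac12>\frac12$,
\begin{equation}\label{le}
\Big(\int_{T/2}^T\|\jb z^{-s}U(S)\Pi_+f\|^2dS\Big)^{1/2}\lesssim M^{1/2}n'+T^{1-m}.
\end{equation}
The same splitting gives $\|\jb z^{1-\delta}U(T)\Pi_+\|\lesssim n'+T^{1-\delta}$. Both bounds also hold with $U_1(-S)\Pi_-$ in place of $U(S)\Pi_+$.

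Write $U(T)=\psi(P)e^{-iTH/h}\varphi(P)$. By (\ref{mourre}), $\cA U(T)-U(T)(\cA+T)=\mathcal E$, where
$$\mathcal E=\int_0^TU_1(T-S)BU(S)\,dS+[\cA,\psi(P)]U(T)+U_1(T)[\cA,\varphi(P)]$$
and $B=\cO(\jb z^{1-\delta})$. Consider $\Pi_-\mathcal E\Pi_+$. On $[T/2,T]$ we apply (\ref{le}) to the right-hand factor and (\ref{kato}) to the left-hand one. This is allowed because $\delta-1-s>\frac12$. On $[0,T/2]$ we do the opposite. By (\ref{mourre}), the last two terms contribute $O(n'+T^{1-\delta})$. Thus
$$\|\Pi_-\mathcal E\Pi_+\|\lesssim Mn'+M^{1/2}T^{1-m}.$$
The spectra of $\cA$ on $\operatorname{Ran}\Pi_-$ and of $\cA+T$ on $\operatorname{Ran}\Pi_+$ are at least $T/2$ apart, and
$$\Pi_-U(T)\Pi_+=-\int_0^\infty e^{\tau\cA}\Pi_-\mathcal E\Pi_+e^{-\tau(\cA+T)}d\tau.$$
Therefore
$$n_\gamma(T)\lesssim(M/T)\,n'+(M/T)^m.$$
Take $\gamma=2^{-m-3}$ and iterate $\lceil m\rceil$ times, ending with the trivial bound. This gives $n_\gamma(T)\lesssim(M/T)^m$, and (\ref{minv}) follows from (\ref{sep}).

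\smallskip
{\it Step 3: proof of (\ref{wop}).} Let $c'$ be the constant in (\ref{minv}). We may assume that $S>0$ and that $\rho/M$ is large. Take $y=0$ in the definition of $Q$. Let $u(S)=U(S)g$, where $g$ is a unit vector supported in $\{|z|\le c\rho\}$. It suffices to bound $e(S)=\|(1-Q(S))u(S)\|$.

If $\epsilon$ is small and $c\le c'\epsilon$, then (\ref{speed}) gives $e(S)\lesssim\rho^{-N}$ for $S\le\epsilon\rho$. Let $S'\ge\epsilon\rho$ and $R=c'S'/3$. For $S\in[S',2S']$, (\ref{minv}) gives $\|\1_{3R}u(S)\|\lesssim(M/S')^m$. Hence
$$\|u-\theta_Ru\|+S'\|\cK u\|\lesssim(M/S')^m.$$
Since $H_R$ is self-adjoint, (\ref{eq}) and (\ref{com}) give
$$e(S)\le e(S')+C(M/S')^m+C\rho^{-1}(S')^{2-\delta},\qquad S\in[S',2S'].$$
Summing over $S'=2^j\epsilon\rho$ and using $\delta>2$, we get $e(S)\lesssim(M/\rho)^m+\rho^{1-\delta}\lesssim(M/\rho)^m$.
\eproof

\section{Dispersive estimates}

Let $e_y=h^{n/2}\psi(P_0)\delta_y$, and let $k$ be the kernel of $\psi(P)$. Writing $\varphi=\varphi\psi^2$ and using Lemma \ref{calc}, we get
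\begin{equation}\label{red}
h^{n/2}\varphi(P)\delta_y=\varphi(P)\Big(\int k(y',y)e_{y'}\,dy'+r_y\Big).
\end{equation}
Here $r_y=h^{n/2}(\psi(P)-\psi(P_0))k(\cdot,y)$, and
$$\|\jb z^\delta r_y\|\lesssim h^\nu,\qquad\int|k(y',y)|\jb{y'}^\sigma dy'\lesssim\jb y^\sigma.$$
Put $T=ht$, so that $M/T=\mu/t$. Then Theorem \ref{T1} follows from (\ref{red}) and the next proposition.

\begin{prop}\label{main}
Let $\delta>\max\{2,d+1+\sigma\}$ and $s>d+\sigma$. For all $T>0$,
\begin{align}
\|\jb z^{-s}U(T)\jb z^{-s}\|&\lesssim(M/T)^{d+\sigma},\label{m1}\\
\|\jb z^{-s}U(T)e_y\|&\lesssim\jb y^\sigma(M/T)^{d+\sigma},\label{m2}\\
|\jb{U(T)e_y,e_x}|&\lesssim\jb x^\sigma\jb y^\sigma(M/T)^{d+\sigma}.\label{m3}
\end{align}
\end{prop}

{\it Proof.} We may assume $T\ge M$ and $s<m<\delta-1$. The estimate (\ref{minv}) gives (\ref{m1}). It also gives (\ref{m2}) when $|y|\le cT/2$, and (\ref{m3}) when $|x|,|y|\le cT/2$. In the remaining cases we may assume $|y|\ge cT/2$, passing to adjoints if necessary. Then $\jb y^\sigma\gtrsim T^\sigma$, so it is enough to prove the bound $(M/T)^d$.

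Fix $s_1\in(d,\delta-1)$ and $s_2\in(1,\delta-1)$ with $s_1+s_2\le\delta$. Let $u(S)=U(S)e_y$, $R\ge M$ and $\omega=\jb{z/R}^{-1}$. We claim that
\begin{equation}\label{u}
\|\omega^{s_1}u(S)\|\lesssim(R/T)^d,\qquad0\le S\le T.
\end{equation}
By Theorem \ref{dom} it suffices to check this for $U_0(S)e_y$. For $S\le\epsilon T$ it then follows from (\ref{speed}), and for $S\ge\epsilon T$ from (\ref{ball}). Taking $R=M$ and $s_1\le s$ gives (\ref{m2}).

We turn to (\ref{m3}). Let $v_0=(x-y)/T$. By (\ref{speed}) we may assume $|v_0|\le C$. Let $\eta_0=\max\{h,1/T\}$. A dyadic partition of unity in $|v(\xi)-v_0|$ gives
$$e_x=\sum_\eta g_\eta,\qquad\eta=2^j\eta_0\lesssim1,\quad j\ge0.$$
Each $g_\eta$ is as in Lemma \ref{pack}. When $\eta>\eta_0$, we have $|v-v_0|\ge\eta/2$ on its frequency support. Choose
$$R=M\max\{1,\eta^{-1/(\delta-1)}\},\qquad\mbox{so that}\qquad\eta^{-1}R^{-\delta}\le R^{-1}.$$
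We will show that
\begin{equation}\label{piece}
|\jb{U(T)e_y,g_\eta}|\lesssim(R\eta/T)^d+\eta^d(\eta T)^{-N}.
\end{equation}
Since $R\eta\lesssim M\eta^{(\delta-2)/(\delta-1)}$ and $\eta\ge1/T$, summing (\ref{piece}) over $\eta$ gives $(M/T)^d$.

Suppose first that $\eta>\eta_0$. Let $w(S)=U_1(S-T)g_\eta$. Then $\jb{u(S),w(S)}$ is constant and equals $\jb{U(T)e_y,g_\eta}$. Theorem \ref{dom} and (\ref{L1}) give
\begin{equation}\label{w}
\int_0^T\|\omega^{s_2}w(S)\|\,dS\lesssim R\eta^d.
\end{equation}
Take $\rho=\eta T/4$. As $\eta\ge h$, we have $hS\lesssim\rho$. So (\ref{eq}) and Lemma \ref{tube} give
$$\Big|\frac d{dS}\jb{Q\theta_Ru,\theta_Rw}\Big|\lesssim(R^{-1}+\eta^{-1}R^{-\delta})\,\|\omega^{s_1}u\|\,\|\omega^{s_2}w\|.$$
By (\ref{u}) and (\ref{w}), the integral of this over $[0,T]$ is $O((R\eta/T)^d)$.

At $S=0$ we have $\|w\|\lesssim\eta^d$, $\|(1-Q)u\|\lesssim(h/\rho)^N$ and $\|\1_{2R}u\|\lesssim(R/T)^d$. Hence $\jb{Q\theta_Ru,\theta_Rw}$ differs from $\jb{u,w}$ by at most a constant times the right side of (\ref{piece}).

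At $S=T$, (\ref{diff}) gives $\theta_Rw=\psi(P_0)g_\eta+\omega^{s_1}f$ with $\|f\|\lesssim\eta^d$. The second term contributes $O((R\eta/T)^d)$, by (\ref{u}) and the boundedness of $Q$ on weighted spaces. The first contributes $O(\eta^d\rho^{-N})$ by (\ref{nsp}). This proves (\ref{piece}) for $\eta>\eta_0$.

If $\eta=\eta_0=1/T$, then (\ref{piece}) follows from $\|g_\eta\|\lesssim\eta^d$. If $\eta=\eta_0=h$, take instead $w(S)=U_0(S-T)g_\eta$, which also satisfies (\ref{w}). By (\ref{eq}),
$$\Big|\frac d{dS}\jb{\theta_Ru,w}\Big|\lesssim(R^{-1}+h^{-1}R^{-\delta})\,\|\omega^{s_1}u\|\,\|\omega^{s_2}w\|.$$
Also $u(T)-\theta_Ru(T)$ and $\theta_Ru(0)-\varphi(P_0)e_y$ have norm $O((R/T)^d)$. Therefore
$$\jb{U(T)e_y,g_\eta}=\jb{U_0(T)\varphi(P_0)e_y,g_\eta}+O((R\eta/T)^d).$$
The first term on the right is $O((\eta/T)^d)$ by (\ref{ball}) and (\ref{loc}).
\eproof

{\it Proof of Theorem \ref{T4}, (i) and (ii).} Part (i) is Theorem \ref{T1} with $t$ replaced by $t/h$ or $t/h^2$.

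In (ii) we have $M=1$, $\nu=1$, $d\ge1$ and $e^{it\sqrt G}\varphi(h^2G)=U(t)$. The coefficients of $P-P_0$ are $hb_j$ and $h^2V$, so the commutator in (\ref{diff}) is $\cO(h^2\jb z^{-\delta})$. Hence (\ref{com}) holds for $\cV$ itself, with $R=1$ and an extra factor $h$. The terms containing $r_x$ or $r_y$ are $O(hT^{-d})$ by Proposition \ref{main}. It remains to prove, for small $\varepsilon>0$,
\begin{equation}\label{mag}
|\jb{U(T)e_y,e_x}|\lesssim h^{1-2d\varepsilon}T^{-d}.
\end{equation}
We repeat the last proof with $R=1$, without $\theta_R$, and with
$$\eta_0=h^{-\varepsilon}\max\{h,(h/T)^{1/2}\}.$$
We may assume that $\eta_0$ is small, since otherwise (\ref{mag}) follows from (\ref{m3}) or from the trivial bound. As before we may assume $|v_0|\le C$. We need
$$\frac{\jb T}T\int_0^T\|\omega^{s_1}u\|\,\|\omega^{s_2}w\|\,dS\lesssim\eta^d\jb T^{-d}.$$
This is trivial for $T\le1$. If $|y|\ge cT/2$, it follows from (\ref{u}) and (\ref{w}), and the case $|x|\ge cT/2$ is reduced to this one by taking adjoints. If $|x|,|y|\le cT/2$, only $\eta\sim1$ occurs. Then (\ref{u}) holds on $[T/2,T]$, and on $[0,T/2]$ we exchange the roles of $u$ and $w$ and of $s_1$ and $s_2$.

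For $\eta>\eta_0$ we obtain
$$|\jb{U(T)e_y,g_\eta}|\lesssim h\eta^{d-1}T^{-d}+(h/\eta^2T)^N.$$
Since $h/\eta_0^2T=h^{2\varepsilon}\min\{1,1/hT\}$, the sum of these terms is $O(h\log(2/h)\,T^{-d})$.

Let $\eta=\eta_0$. If $T\ge1/h$, the comparison with the free group gives $O(\eta_0^dT^{-d})$, because now $\cV/h=\cO(\jb z^{-\delta})$. If $T\le1/h$, we use $Q=1-\chi((v(\xi)-v_0)/4\eta_0)$ instead of the tube cut-off. It commutes with $H_0$ and annihilates $g_{\eta_0}$. The proof of Lemma \ref{tube} bounds $[\cV,Q]$ by $h^2/\eta_0$ between the same weights. Also $\|(1-Q)u(0)\|\lesssim\eta_0^d+h\jb T^{-d}$. The resulting bound is $\eta_0^{2d}+h\eta_0^{d-1}T^{-d}$. This proves (\ref{mag}).
\eproof

\section{Dispersive estimates under weaker decay}

In this section $W$ and $W_1$ denote the groups $U$ and $U_1$ of the wave case, and $U_0$ is the free wave group. We put $d_0=\frac{n-1}2$ and $\kappa=d_0+\sigma$, and fix $m$ with $\max\{1,\kappa\}<m<\delta-1$. The free waves are majorized by the function $\Gamma_y$ of (\ref{gam}).

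\begin{lemma}\label{shell}
There is $C$ such that, for $R\ge M$ and $\tau,T\ge CR$,
\begin{gather}
\|\1_{\{||z|-|S||\ge\tau\}}W(S)\1_R\|\lesssim(M/\tau)^m,\label{s1}\\
\|\1_RW(\pm T)\1_R\|\lesssim(R/T)(M/T)^m.\label{s2}
\end{gather}
\end{lemma}

{\it Proof.} Let $f,g$ be unit vectors supported in $\{|z|\le R\}$, and let $u(S)=W(S)f$. For $|S|\le\epsilon\tau$, (\ref{s1}) follows from (\ref{speed}). For $|S|\ge\epsilon\tau$, (\ref{diff}) and (\ref{minv}) give
\begin{equation}\label{offshell}
\|(1-\psi(P_0))u(S)\|\lesssim\|\jb z^{-\delta}u(S)\|\lesssim(M/|S|)^m.
\end{equation}
Then (\ref{s1}) follows from (\ref{wop}) with $\rho=\tau/2$ and from (\ref{cone}).

To prove (\ref{s2}), let $w(S)=W_1(S-T)g$. Take $y=0$, $\rho=\epsilon T/4$ with $\epsilon$ small, and $Q_1=\psi(P_0)Q\psi(P_0)$. By (\ref{cone}), $Q_1(S)$ is supported on both sides in $\{||z|-S|\le2\rho\}$, up to $O((h/T)^N)$. So for $\epsilon T\le S\le T$, Lemma \ref{tube} gives
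$$\frac d{dS}\jb{Q_1u,w}=\jb{Bu,w}+O(T^{-N}),\qquad B=\tfrac ih[\cV_\rho,Q_1]=\cO(T^{-\delta}).$$
By (\ref{s1}), $u$ and $w$ concentrate on the spheres of radii $S$ and $T-S$. Since $B$ is local,
$$|\jb{Bu,w}|\lesssim T^{-\delta}\jb{(2S-T)/R}^{-m},$$
and the integral of this in $S$ is $O(RT^{-\delta})$.

At $S=T$ we have $Q_1w=O(T^{-N})$. At $S=\epsilon T$, the function $(1-Q_1)u$ has norm $O((M/T)^m)$ by (\ref{wop}) and (\ref{offshell}). By (\ref{speed}) it is negligible outside $\{|z|\le T/2\}$, and on that ball $w$ has norm $O((M/T)^m)$ by (\ref{s1}). Thus $|\jb{u,w}|\lesssim RT^{-\delta}+(M/T)^{2m}$, which implies (\ref{s2}).
\eproof

\begin{lemma}\label{rev}
Let $T\ge0$ and $R\ge R'\ge1$, and let $g$ be a unit vector supported in $\{|z|\le R'\}$. Then
\begin{align}
\Big\|\1_R\int_T^\infty\Gamma_y(S)\,dS\Big\|&\lesssim(hR)^{1/2}\min\{1,\jb y^\sigma(R/T)^\kappa\},\label{ra}\\
\int_T^\infty\|\1_R\Gamma_y(S)\|\,dS&\lesssim R\min\{1,\jb y^\sigma(R/T)^\kappa\},\label{rb}\\
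\Big\|\1_R\int_T^\infty|W(\pm S)g|\,dS\Big\|&\lesssim M(RR')^{1/2}\min\{1,(MR/T)^\kappa\}.\label{rc}
\end{align}
\end{lemma}

{\it Proof.} Since $S\lesssim\jb y\jb z\jb{(|z-y|-S)/h}$, we have
\begin{equation}\label{pt}
\int_T^\infty\Gamma_y(S,z)\,dS\lesssim h^{1/2}\min\{|z-y|^{-d_0},\jb y^\sigma\jb z^\sigma T^{-\kappa}\}.
\end{equation}
This gives (\ref{ra}). Likewise, (\ref{rb}) follows from
$$\|\1_R\Gamma_y(S)\|\lesssim\min\{1,R/S\}^{d_0}\jb{(S-|y|)/R}^{-N}.$$
For $T\ge CMR$, (\ref{s2}) bounds the left side of (\ref{rc}) by $MR(M/T)^m$. This suffices because $\kappa\ge1/2$. It remains to integrate over $S\le CMR$. By (\ref{s1}),
$$\|\jb{(|z|-S)/MR'}\,W(\pm S)g\|\lesssim1.$$
The Cauchy--Schwarz inequality in $S$ with this weight gives the bound $(MR')^{1/2}(MR)^{1/2}$.
\eproof

\begin{prop}\label{born}
Let $s>\kappa+1$ and $\|\jb z^sf\|,\|\jb z^sg\|\le1$. Then, for $T>0$,
\begin{align*}
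T^\kappa\int_T^\infty|\jb{W(S)f,g}|\,dS&\lesssim M^{\kappa+1},\\
T^\kappa\int_T^\infty|\jb{W(S)f,e_x}|\,dS&\lesssim\jb x^\sigma\big(h^{\frac12}+h^{\nu-\frac12}M^{\kappa+1}\big),\\
T^\kappa\int_T^\infty|\jb{W(S)e_y,e_x}|\,dS&\lesssim\jb x^\sigma\jb y^\sigma\big(h^{\frac{n+1}2}+h^\nu+h^{2\nu-\frac32}M^{\kappa+1}\big).
\end{align*}
\end{prop}

{\it Proof.} We cut functions of $z$ into dyadic pieces $\jb z\sim R$ or $\jb z\sim R'$, and put $\bar R=\max\{R,R'\}$. We omit the factors $\jb x^\sigma$ and $\jb y^\sigma$. By (\ref{rc}), the first expression is bounded by $M^{\kappa+1}\sum\bar R^{1+\kappa}(RR')^{-s}$, and this sum converges.

Let $F_y(S)=\psi(P)\cV U_0(S)e_y$. The function $\Gamma_y$ is temperate at scale $h$, so Lemma \ref{calc} gives
$$|F_y|\lesssim h^\nu\jb z^{-\delta}\Gamma_y,\qquad|\varphi(P)U_0(S)e_y|\lesssim\Gamma_y.$$
Duhamel's formula reads
\begin{equation}\label{du}
\jb{W(S)f,e_x}=\jb{f,\varphi(P)U_0(-S)e_x}-\frac ih\int_0^S\jb{W(S-S_2)f,F_x(-S_2)}\,dS_2.
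\end{equation}
By (\ref{ra}), the first term contributes $h^{1/2}\sum R^{1/2+\kappa-s}$ to the second expression. In the other term, one of $S_2$ and $S-S_2$ is at least $T/2$. We integrate in both times at fixed $z$, and then apply Cauchy--Schwarz in $z$ with (\ref{ra}) and (\ref{rc}). This gives
$$h^{\nu-\frac12}M^{\kappa+1}\sum R^{\frac12-\delta}(R')^{\frac12-s}\bar R^{\frac12+\kappa}\lesssim h^{\nu-\frac12}M^{\kappa+1}.$$

Applying Duhamel's formula on both sides gives $\jb{W(S)e_y,e_x}=w_0+w_1+w_2$, where
\begin{align*}
w_0&=\jb{\varphi(P)U_0(S)e_y,e_x},\\
w_1&=-\frac ih\int_0^S\jb{F_y(S_1),\varphi(P)U_0(S_1-S)e_x}\,dS_1,\\
w_2&=-\frac1{h^2}\iint_{S_1,S_2\ge0,\ S_1+S_2\le S}\jb{W(S-S_1-S_2)F_y(S_1),F_x(-S_2)}\,dS_1dS_2.
\end{align*}
We have $|w_0|\lesssim h^{n/2}\Gamma_y(S,x)$, so by (\ref{pt}) the term $w_0$ contributes $h^{(n+1)/2}$. Using (\ref{ra}) twice, $w_1$ contributes $h^\nu\sum R^{1+\kappa-\delta}$.

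In $w_2$ we may assume by symmetry that the radius $R'$ of the piece of $F_y$ is at most the radius $R$ of the piece of $F_x$. One of the three times is at least $T/3$. We use (\ref{rb}) for $F_y$, (\ref{rc}) for $W$ and (\ref{ra}) for $F_x$. The contribution is
$$h^{2\nu-\frac32}M^{\kappa+1}\sum_{R'\le R}R^{1+\kappa-\delta}(R')^{\frac32-\delta}\lesssim h^{2\nu-\frac32}M^{\kappa+1}.$$
\eproof

{\it Proof of Theorem \ref{T3}.} For $t\le1$ the claims follow from (\ref{ker}). Let $t\ge1$ and $T=ht$. For either $\Phi$,
$$e^{it\Phi(P)}\varphi(P)=\int\beta(S)W_1(S)\,dS,\qquad\beta(S)=\frac1{2\pi h}\int_0^\infty e^{i(T\Phi(\lambda^2)-S\lambda)/h}\varphi(\lambda^2)\,d\lambda.$$
We have $|\beta|\lesssim h^{-1}t^{d_0-d}$. This is trivial for the wave group and is van der Corput's lemma for the Schr\"odinger group. By non-stationary phase, $\int_{S\le\epsilon T}|\beta|\,dS\lesssim t^{-N}$.

We apply Proposition \ref{born} and (\ref{red}) to $W_1$, noting that $\delta>\kappa+1$. Since $T^{-\kappa}t^{d_0-d}=h^{-\kappa}t^{-d-\sigma}$, we get
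\begin{align*}
N_1&\lesssim1+h^{-\frac12}\big(h^{\frac12}+h^{\nu-\frac12}M^{\kappa+1}\big),\\
N_2&\lesssim1+h^{-\frac{n+1}2}\big(h^{\frac{n+1}2}+h^\nu+h^{2\nu-\frac32}M^{\kappa+1}\big).
\end{align*}
Substituting $M=h\mu$ gives the theorem.
\eproof

{\it Proof of Theorem \ref{T4} (iii).} Here $M=1$, $\nu=2$ and $\sigma=0$. We must bound $h^n$ times the kernel of $W(T)$ by $C(h^{d_0}+h^2)T^{-d_0}$. The terms containing $r_x$ or $r_y$ are $O(h^2T^{-d_0})$ by Proposition \ref{main}. Clearly $|w_0(T)|\lesssim(h/T)^{d_0}$. Using (\ref{rb}) twice, together with (\ref{minv}),
$$|w_2(T)|\lesssim h^2\sum(RR')^{1-\delta}(\bar R/T)^{d_0}\lesssim h^2T^{-d_0}.$$
With $r_1=|z-x|$ and $r_2=|z-y|$, we have
$$|w_1(T)|\lesssim h\int\jb z^{-\delta}(r_1r_2)^{-d_0}\jb{(r_1+r_2-T)/h}^{-N}dz.$$
This is $O(h^2\jb T^{-d_0})$ provided that, for every ball $\mathcal B$ of radius $R>0$,
\begin{equation}\label{ellip}
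\int_{\mathcal B}(r_1r_2)^{-d_0}\,\delta_0(r_1+r_2-S)\,dz\lesssim(R/S)^{d_0},
\end{equation}
where $\delta_0$ is the Dirac measure. Indeed, for $S\ge1$ one sums over dyadic balls centred at $0$, and for $S\le1$ one takes $R=S$.

Let $D=|x-y|$. If $D\le S/2$, then $r_1\sim r_2\sim S$ and $|\nabla(r_1+r_2)|\sim1$ on the ellipsoid. Its area inside $\mathcal B$ is $O(\min\{R,S\}^{n-1})$, and (\ref{ellip}) follows.

If $D\ge S/2$, let $\varrho$ be the distance to the line through $x$ and $y$, and let $\vartheta\in S^{n-2}$ be the angle around it. Then $dz=D^{-1}r_1r_2\varrho^{n-3}dr_1dr_2d\vartheta$. By symmetry assume $r_1\le r_2$, so that $r_2\sim S$. For fixed $r_1,r_2$ and $n\ge3$,
$$\int\1_{\mathcal B}\,\varrho^{n-3}d\vartheta\lesssim\min\{r_1,R\}^{n-3}\le(r_1R)^{d_0-1}.$$
As $r_1$ ranges over an interval of length at most $2R$, (\ref{ellip}) follows.
\eproof

\section{Optimality}

{\it Proof of Theorem \ref{T2}.} Let $\mathfrak p$ be the principal symbol of a smooth, compactly supported, non-trapping perturbation. Suppose there are points $x,y$, a time $T>0$ and a covector $\xi_0$ with $\mathfrak p(y,\xi_0)=1$ having the following property. The Hamilton flow of $\Phi(\mathfrak p)$ at time $T$ sends $(y,\xi)$ to a point over $x$, for all $\xi$ near $\xi_0$. Our examples are even in $\xi$, so the direction of time is irrelevant.

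Let $f=h^{n/2}a(\xi)\delta_y$, where $a$ is supported near $\xi_0$ and $a(\xi_0)=1$. Then
$$\|U(T)f\|\gtrsim1,\qquad\|(z-y)f\|\lesssim h,\qquad\|\jb z^Nf\|\lesssim1,\qquad\|\jb z^\sigma f\|_{L^1}\lesssim h^{n/2}.$$
By Egorov's theorem, $e^{iTH/h}(z-x)e^{-iTH/h}$ is a pseudodifferential operator. Its principal symbol vanishes on $\{y\}\times\operatorname{supp}a$. Hence $\|(z-x)U(T)f\|\lesssim h$. So half of the $L^2$ mass of $U(T)f$ lies in a ball $\{|z-x|\le Ch\}$, and on this ball $\sup|U(T)f|\gtrsim h^{-n/2}$. Taking $t=T/h$ gives $N_1\gtrsim h^{n/2-d}$ and $N_2\gtrsim h^{-d}$, as required. It remains to construct the operators. Write $z=(z_1,z')$ and $\mathbf e=(1,0,\dots,0)$.

\smallskip
{\it Wave group.} Let $x=L\mathbf e=-y$ with $L$ large. Let $\beta(z_1)$ be smooth, equal to $0$ for $z_1\le-1$ and to $1$ for $z_1\ge1$. Set
$$\phi=(1-\beta)|z-y|+\beta\,(2L-|z-x|),\qquad\mathfrak n^2=1+\chi(z')(|\nabla\phi|^2-1).$$
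Then $|\nabla\phi|=1$ for $|z_1|\ge1$, away from $x$ and $y$. Also $\phi=L+z_1+O(1/L)$ in $C^2(\{|z|\le3\})$. So $\mathfrak n^2-1$ is smooth, compactly supported and $O(1/L)$ in $C^1$. Take $P=-h^2\nabla\cdot\mathfrak n^{-2}\nabla$. It is non-trapping because $\{\mathfrak p,z\cdot\xi\}>0$.

Near the segment $[y,x]$ we have $|\nabla\phi|=\mathfrak n$. The gradient lines of $\phi$ there are therefore geodesics of $\mathfrak n^2dz^2$, with $\phi$ as arclength. Those leaving $y$ in directions near $\mathbf e$ all reach $x$ at time $T=2L$.

\smallskip
{\it Schr\"odinger group.} Let $r=|z-2\mathbf e|$ and let $\epsilon_1>0$ be small. Choose $\beta\in C_0^\infty([0,3))$, constant near $0$, with $\beta>2$ on $[0,\frac12]$ and $\beta(r)=(2-r)^2$ on $[\frac12,2+\epsilon_1]$. We may also take $\beta=O(\epsilon_1)$ in $C^1([2,3])$. On the energy surface $|\xi|^2+\beta(r)=1$ we have $r\ge1$ and
$$\{|\xi|^2+\beta(r),(z-2\mathbf e)\cdot\xi\}=2(1-\beta)-r\beta'\ge c>0.$$
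For $-\epsilon_1<z_1<\frac32$ we have $|z|^2-\beta(r)=O(|z'|^2)$. Let $\chi_1\in C_0^\infty((-\epsilon_1,\frac32))$ equal $1$ near $[0,1]$, and set
$$V^0=\beta(r)+\chi_1(z_1)\chi(z'/\epsilon)\big(|z|^2-\beta(r)\big).$$
This changes $\beta(r)$ by $O(\epsilon)$ in $C^1$. So for small $\epsilon$, the operator $P=-h^2\Delta+V^0$ is non-trapping at energies near $1$. Since $V^0=|z|^2$ near the segment $[0,\mathbf e]$, the trajectories starting at $(0,\xi)$ with $\xi$ near $\mathbf e$ are $z(S)=\xi\sin2S$. They all return to $0$ at $T=\pi/2$.
\eproof

\appendix
\section{Appendix: estimates for the free groups}

Stationary phase gives $|U_0(S)e_y|\lesssim|S|^{-n/2}$ in the Schr\"odinger case. In the wave case it gives
\begin{equation}\label{gam}
|U_0(S)e_y(z)|\lesssim\Gamma_y(S,z):=h^{-\frac12}(h+|S|)^{-\frac{n-1}2}\jb{(|z-y|-|S|)/h}^{-N}.
\end{equation}
Hence, in both cases, for every ball $\mathcal B$ of radius $R\ge1$,
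\begin{equation}\label{ball}
\|\1_{\mathcal B}U_0(S)e_y\|\lesssim(R/|S|)^d.
\end{equation}
Estimating Hilbert--Schmidt norms, we get
\begin{equation}\label{cone}
\|\1_YU_0(S)\psi(P_0)\1_{Y'}\|\lesssim(h/r)^N,\qquad r\ge1,
\end{equation}
in two situations. The first is $r=|S|$, with $Y$ and $Y'$ in a common ball of radius $c|S|$; here we use non-stationary phase. The second is the wave case with $Y'=\{|z-y|\le r\}$ and $Y=\{||z-y|-|S||\ge2r\}$; here we use (\ref{gam}).

\begin{lemma}\label{pack}
Let $h\le\eta\lesssim1$ and $g=h^{n/2}a(\xi)\delta_x$. Assume that $|\partial^\alpha a|\lesssim\eta^{-|\alpha|}$ and that $a$ is supported in $\{|\xi|^2\in\operatorname{supp}\psi,\ |v(\xi)-v_0|\le2\eta\}$. Then
\begin{gather}
\|\jb{z-x}^Ng\|\lesssim\eta^d,\label{loc}\\
\int_\R\|\jb{z/R}^{-s}U_0(S)g\|\,dS\lesssim R\eta^d,\qquad R\ge1,\ s>1.\label{L1}
\end{gather}
If moreover $v_0=(x-y)/T$, $|v-v_0|\ge\eta/2$ on $\operatorname{supp}a$, and $\rho=\eta T/4$, then
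\begin{equation}\label{nsp}
\|Q(T)g\|\lesssim\eta^d(h/\eta\rho)^N.
\end{equation}
\end{lemma}

{\it Proof.} The support of $a$ has measure $O(\eta^{2d})$, so (\ref{loc}) follows from Plancherel's theorem.

For (\ref{L1}) it suffices to show that $\int\|\1_RU_0(S)g\|\,dS\lesssim R\eta^d$. In the wave case, (\ref{loc}) and (\ref{cone}) bound the integrand by $\eta^d\jb{(|S|-|x|)/R}^{-2}$, which is enough.

In the Schr\"odinger case, the times $|S|\lesssim R$ contribute $O(R\eta^d)$ trivially. By (\ref{loc}), (\ref{speed}) and (\ref{cone}), so do the times with $|S|\ll|x|$ or $|S|\gg|x|$. It remains to consider $|S|\sim|x|\gg R$. Let $v_1$ be a value of $v$ on $\operatorname{supp}a$, so that $|v_1|\gtrsim1$. A Galilean transformation and a dilation take $g$ into a bounded set of Schwartz functions. This gives
$$|U_0(S)g(z)|\lesssim(\eta/\ell)^{n/2}\jb{(z-x-Sv_1)/\ell}^{-N},\qquad\ell=h/\eta+\eta|S|.$$
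With $r=R+\eta|x|$, the integrand is therefore $O\big(\eta^{n/2}(R/r)^{n/2}\jb{(x+Sv_1)/r}^{-2}\big)$. Its integral is $O(\eta^{n/2}(R/r)^{n/2}r)$, which is $O(R\eta^{n/2})$ because $n\ge2$.

Finally, $\|Q(T)g\|=\|\chi((z-y)/\rho)U_0(-T)g\|$. The phase of $U_0(-T)g$ has gradient $z-y+T(v-v_0)$, whose length is at least $\rho/2$ for $|z-y|\le3\rho/2$. After $N$ integrations by parts, the amplitude and its derivatives $(\rho\partial_z)^\alpha$ are $O((h/\eta\rho)^N)$ and are supported in $\operatorname{supp}a$. Expanding the amplitude in a Fourier series in $(z-y)/\rho$ and applying Plancherel's theorem to each term gives (\ref{nsp}).
\eproof

\end{document}
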